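\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Amenability and invariant complements in $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
There are two classical ways of replacing a complement of an invariant subspace by an invariant
complement: average over an amenable group, or pass to the orthogonal complement in a Hilbert space.
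We prove that, for the regular modules of a locally compact group with infinite multiplicity, these
are the only cases in which the replacement is always possible.

Let $G$ be a locally compact group, let $1<p<\infty$, and let $E$ be a non-zero, reflexive Banach
space. We show that every complemented, translation-invariant subspace of $L^p(G,\ell^{\,p}(E))$ has
an invariant complement if and only if either $G$ is amenable, or $p=2$ and $E$ is isomorphic to a
Hilbert space. Thus, for each $p\neq2$, Maschke's theorem for complemented subspaces of isometric
representations on $L^p$-spaces characterizes amenability. For almost connected groups and for
discrete linear groups, it suffices to consider $L^p(G)$ itself.

We also prove that, outside the Hilbert-space case, $G$ is amenable if and only if every admissible
extension of $L^p(G,\ell^{\,p}(E))$ by itself splits. This settles an $L^p$-analogue of Dixmier's
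problem for all locally compact groups. An example shows that the Hilbert-space case must be
excluded here too.

\smallskip
\noindent\emph{2020 Mathematics Subject Classification:} Primary 43A07, 43A15; secondary 22D12,
46C15, 46H25.

\noindent\emph{Key words and phrases:} amenable group, group algebra, Banach module, invariant
complement, admissible extension, Dixmier's problem, type-$2$ multi-norm, $2$-summing norm.
\end{abstract}

\section{Introduction}

We first fix our notation and record the classical positive results. We then describe our theorems
and their relation to earlier work.

\subsection{Basic notation}

Banach spaces are complex. The dual of $E$ is $E'$, the duality $\langle\,\cdot\,,\,\cdot\,\rangle$
is bilinear, and the dual of $T\in\B(E,F)$ is $T'$. We set $\N_n=\{1,\dots,n\}$. The standard basis
of $\ell^{\,p}_n$ is $(e_i)$, and $P_F$ is the coordinate projection given by a subset $F$ of $\N_n$.
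Throughout, $1<p<\infty$, and $q$ is the conjugate index to $p$.

Let $G$ be a locally compact group, with identity $e_G$, left Haar measure $\vol$, and modular
function $\Delta$. On a Bochner space $L^p(G,F)$ we have commuting isometric representations
$$
(L_tf)(x)=f(t^{-1}x)\,,\qquad (\rho_p(s)f)(x)=\Delta(s)^{1/p}f(xs)\,.
$$
For reflexive $F$, we identify $L^p(G,F)'$ with $L^q(G,F')$. An operator in $\B(F_1,F_2)$ acts
pointwise from $L^p(G,F_1)$ to $L^p(G,F_2)$, and keeps its name and its norm.

\subsection{Banach modules and invariant complements}

A \emph{Banach $G$-module} is a Banach space with a uniformly bounded, strongly continuous
representation $t\mapsto L_t$ of $G$. These correspond to the essential Banach left
$L^1(G)$-modules. The dual of a reflexive Banach $G$-module is again a Banach $G$-module. For an
operator $T$ between two Banach $G$-modules, set
$$
t\cdot T=L_tTL_t^{-1}\quad(t\in G)\,.
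$$
We call $T$ a \emph{$G$-map} if $t\cdot T=T$ for each $t\in G$.

Let $T$ be a $G$-map on $L^p(G)$, and take $u\in C_c(G)$ and $s\in G$. The dual of $\rho_p(s)^{-1}$
is $\rho_q(s)$, and $1/p+1/q=1$, and so
\begin{equation}\label{conj}
\langle\rho_p(s)^{-1}T\rho_p(s)u,\,u\rangle=\langle T\rho_2(s)u,\,\rho_2(s)u\rangle
=\langle Tu^s,\,u^s\rangle\,,
\end{equation}
where $u^s=L_s\rho_2(s)u$. Note that $\|u^s\|_2=\|u\|_2$ and that
$\operatorname{supp}u^s=s(\operatorname{supp}u)s^{-1}$.

\begin{definition}
A Banach $G$-module has the \emph{invariant complementation property} if each invariant subspace
which is the range of a bounded projection is also the range of a projection that is a $G$-map.
\end{definition}

From now on, $E$ is a non-zero, reflexive Banach space, and
$$
X_p(G,E)=L^p(G,\ell^{\,p}(E))\,,
$$
with $G$ acting by left translation. Thus $X_p(G,\C)=L^p(G\times\N)$. The pair $(p,E)$ is
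\emph{Hilbertian} if $p=2$ and $E$ is isomorphic to a Hilbert space. The following is well known.

\begin{proposition}\label{classical}
Let $X$ be a reflexive Banach $G$-module.

{\rm(i)} If $G$ is amenable, then $X$ has the invariant complementation property.

{\rm(ii)} If $(p,E)$ is Hilbertian, then $X_p(G,E)$ has this property.

{\rm(iii)} The module $X$ has this property if and only if $X'$ has it.
\end{proposition}

\begin{proof}
(i) Let $P$ be a projection onto an invariant subspace $Y$. Define
$\langle\widetilde Px,\lambda\rangle$ by applying a left-invariant mean to the bounded, continuous
function $t\mapsto\langle(t\cdot P)x,\lambda\rangle$. Then $\widetilde P$ is a $G$-map and a
projection onto $Y$.

(ii) The representation is unitary for an equivalent norm.

(iii) Replace a subspace by its annihilator, and a projection $P$ by $I-P'$.
\end{proof}

\subsection{Summary}

Our main result, Theorem \ref{main}, is the converse to clauses (i) and (ii):
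\begin{quote}
\emph{$X_p(G,E)$ has the invariant complementation property if and only if $G$ is amenable or $(p,E)$
is Hilbertian.}
\end{quote}
The proof has three parts. In Section 2, we use non-amenability to split the edges of a Cayley graph
into two classes, one sparse at the initial vertices and the other sparse at the final vertices. In
Section 3, we use the geometry of $\ell^{\,p}(E)$ to build a contraction whose inverse is bounded on
each sparse set of coordinates, but is large on average. We also prove there an estimate that takes
the place of the trace of a convolution operator, which is not available when $G$ is not discrete.

These parts are combined in Section 4. We then show that the scalar space $L^p(G)$, for $p\ne2$,
fails the property whenever $G$ has a discrete free subgroup of rank $2$. In Section 5, we prove that
$X_p(G,E)$ has a non-split, admissible extension by itself whenever $G$ is not amenable and $(p,E)$
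is not Hilbertian. We finish with an example and with two questions that we have not resolved.

\subsection{History and attributions}

Dales and Polyakov developed their theory of multi-normed spaces \cite{DP2} in order to decide
whether the homological behaviour of the module $L^p(G)$ detects the amenability of $G$; see
\cite{DP1}. Their conjecture that $L^p(G)$ is injective only when $G$ is amenable was proved by Dales,
Daws, Pham, and Ramsden \cite{DDPR}, and Racher \cite{Ra} treated all reflexive modules. Injectivity
is tested against non-reflexive modules, such as $\B(L^1(G),L^p(G))$. We are asking whether the
obstruction can already be seen among $L^p$-spaces.

The averaging argument in Proposition \ref{classical}(i) was applied to $L^p(G)$ by Rosenthal
\cite{Ro1}; for a recent treatment, see \cite{CF}. The converse for weak-$*$ closed subspaces of
$L^\infty(G)$ is a theorem of Lau and Losert \cite{LL}, following \cite{La}. There the constant
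functions provide an obstruction. No such obstruction exists in an $L^p$-space, where the fixed
vectors always have an invariant complement \cite[Proposition 2.6]{BFGM}.

Dixmier's unitarizability problem was recently solved for discrete groups \cite{OAI}; see also
\cite{Al}. That result concerns representations on a Hilbert space which are not isometric. Theorem
\ref{main} concerns isometric representations, for which the Hilbert-space statement is false, and it
appears to be new even for discrete groups. Theorem \ref{ext} is closer to \cite{OAI}, and its main
point is that $G$ is an arbitrary locally compact group.

Several of our tools adapt known ideas. Proposition \ref{orient} and the form of the cocycle in
Section 5 come from the theory of Littlewood functions; see \cite{BF,Wy} and \cite[Chapter 2]{Pi}.
Proposition \ref{gadget} is modelled on Rosenthal's spaces spanned by independent random variables
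\cite{Ro2}, and the splitting in Lemma \ref{free} is a familiar device for free groups \cite{PS}. We
claim no priority for the use of random Euclidean vectors in Section 5, which should be compared with
\cite{Al,OAI}. No result of these last two papers is used in our proofs.

\section{A decomposition for non-amenable groups}

\begin{lemma}\label{gap}
Let $G$ be non-amenable, and take $\eta>0$. Then there are $n\geq1/\eta$ and distinct elements
$s_1,\dots,s_n\in G$ such that $\|\sum_{i=1}^n\rho_2(s_i)\|\leq\eta n$ on $L^2(G)$.
\end{lemma}

\begin{proof}
There is a finite set $S_0$, containing $e_G$, whose uniform probability measure $\mu$ satisfies
$\theta:=\|\rho_2(\mu)\|<1$. For otherwise there would be a net $(\xi_\alpha)$ of unit vectors with
$\|\rho_2(s)\xi_\alpha-\xi_\alpha\|\to0$ for each $s\in G$, and a cluster point of $(|\xi_\alpha|^2)$
would be a right-invariant mean on $L^\infty(G)$.

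Take $l\in\N$. The non-zero values of $\mu^{*l}$ lie in $[\,|S_0|^{-l},1]$. Hence its support is the
union of at most $L=1+l\log_2|S_0|$ sets, on each of which $\mu^{*l}$ varies by a factor of at most
$2$. One of these sets, say $\{s_1,\dots,s_n\}$, has mass at least $1/L$, and so its uniform
probability measure is at most $2L\mu^{*l}$. By positivity,
$$
\frac1n\leq\Big\|\frac1n\sum_{i=1}^n\rho_2(s_i)\Big\|\leq2L\theta^{\,l}\,,
$$
and the right-hand side is at most $\eta$ for large $l$.
\end{proof}

\begin{proposition}\label{orient}
Let $\eta$ and $s_1,\dots,s_n$ be as in Lemma {\rm\ref{gap}}. Then there are measurable subsets
$A_1,\dots,A_n$ of $G$ such that, with $B_i=\{x\in G:xs_i\notin A_i\}$, we have
$$
\sum_{i=1}^n\chi_{A_i}\leq\eta n\quad\text{and}\quad\sum_{i=1}^n\chi_{B_i}\leq\eta n
\quad\text{in }L^\infty(G)\,.
$$
\end{proposition}

\begin{proof}
Set $c=\eta n/2$. As $h_1,\dots,h_n$ range over the functions in $L^\infty(G)$ with
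$0\leq h_i\leq1$, the pairs
$$
\Big(\sum_{i=1}^nh_i\,,\ \sum_{i=1}^n(1-h_i)(\,\cdot\,s_i)\Big)
$$
form a weak-$*$ compact, convex set. We claim that, for some such pair, both coordinates are at
most $c$.

Assume that this is not so. Then the Hahn--Banach separation theorem gives $f,g\in L^1(G)$,
necessarily non-negative, such that
$$
\sum_{i=1}^n\int_G\big(fh_i+g_i(1-h_i)\big)>c\,(\|f\|_1+\|g\|_1)
$$
for all choices of $(h_i)$, where $g_i(x)=\Delta(s_i)^{-1}g(xs_i^{-1})$. Take $h_i$ to be the
characteristic function of $\{f\leq g_i\}$. Since $g_i^{1/2}=\rho_2(s_i)^{-1}g^{1/2}$, the left-hand
side is then
$$
\sum_{i=1}^n\int_Gf\wedge g_i\leq\sum_{i=1}^n\langle\rho_2(s_i)f^{1/2},\,g^{1/2}\rangle
\leq\eta n\,\|f\|_1^{1/2}\|g\|_1^{1/2}\leq c\,(\|f\|_1+\|g\|_1)\,,
$$
a contradiction. Thus the claim holds, and we set $A_i=\{h_i\geq1/2\}$.
\end{proof}

We shall use these sets through three operators on $L^p(G,\ell^{\,p}_n)$, namely
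$$
\Lambda\xi=(\rho_p(s_i)\xi_i)\,,\qquad Q_A\xi=(\chi_{A_i}\xi_i)\,,\qquad Q_B\xi=(\chi_{B_i}\xi_i)\,.
$$
The operator $\Lambda$ is an invertible, isometric $G$-map, and
\begin{equation}\label{partition}
Q_A+\Lambda^{-1}Q_B\Lambda=I\,.
\end{equation}
At almost every point of $G$, each of $Q_A$ and $Q_B$ acts as a projection $P_F$ with
$|F|\leq\eta n$.

\section{Gaussian norms}

\subsection{A type-2 multi-norm and its dual}

Let $g_1,g_2,\dots$ be independent, complex Gaussian variables with mean $0$ and $\E|g_i|^2=1$, and
set $c_q=(\E|g_1|^q)^{1/q}$.

\begin{definition}
Let $K$ be a reflexive Banach space. For $w=(w_i)\in(K')^n$ and $z=(z_i)\in K^n$, set
$$
\gamma(w)=\Big(\E\Big\|\sum_{i=1}^ng_iw_i\Big\|^q\Big)^{1/q}\,,\qquad
\gamma'(z)=\sup\Big\{\Big|\sum_{i=1}^n\langle z_i,w_i\rangle\Big|:\gamma(w)\leq1\Big\}\,.
$$
\end{definition}

Let $a$ be a scalar $m\times n$ matrix, with norm $\|a\|$ as a map from $\ell^{\,2}_n$ to
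$\ell^{\,2}_m$. Then
\begin{equation}\label{ideal}
\gamma(a\cdot w)\leq\|a\|\,\gamma(w)\,,\qquad\gamma'(a\cdot z)\leq\|a\|\,\gamma'(z)\,.
\end{equation}
Indeed, after adding zero rows or columns, each contraction is a convex combination of unitary
matrices, and these preserve the Gaussian distribution. This gives the first inequality, and the
second is its dual. In the language of \cite[\S2.4]{DP2}, the norms $\gamma/c_q$ form a type-$2$
multi-norm.

\subsection{Non-Hilbertian pairs}

We shall work under the following hypothesis:
\begin{equation}\tag{H}
\text{either $p<2$, or $p=2$ and $E'$ does not have type $2$.}
\end{equation}
By Kwapie\'n's theorem \cite{Kw}, a Banach space is isomorphic to a Hilbert space whenever both it
and its dual have type $2$. Hence, if $(p,E)$ is not Hilbertian, at least one of the pairs $(p,E)$ and
$(q,E')$ satisfies (H).

We write $r_1,r_2,\dots$ for independent random signs.

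\begin{lemma}\label{family}
Suppose that {\rm(H)} holds, and take $\varepsilon>0$. Then there are $m\in\N$ and $y=(y_j)\in E^m$
such that $\sum_{j=1}^m\|y_j\|^p=1$, such that $\gamma'(y)\leq\varepsilon$, and such that
\begin{equation}\label{upper}
\E\Big\|\sum_{j=1}^mr_jb_jy_j\Big\|^p\leq\sum_{j=1}^m|b_j|^p\|y_j\|^p\quad(b_1,\dots,b_m\in\C)\,.
\end{equation}
\end{lemma}

\begin{proof}
First suppose that $p<2$. Take a unit vector $x\in E$, and set $y_j=m^{-1/p}x$ for $j\in\N_m$. Then
(\ref{upper}) holds because $\E|\sum r_jb_j|^p\leq(\sum|b_j|^2)^{p/2}\leq\sum|b_j|^p$. Since $q>2$,
we have
$$
\Big|\sum_{j=1}^m\langle x,w_j\rangle\Big|
\leq m^{1/2}\Big(\E\Big|\Big\langle x,\sum_{j=1}^mg_jw_j\Big\rangle\Big|^2\Big)^{1/2}
\leq m^{1/2}\gamma(w)\,.
$$
Thus $\gamma'(y)\leq m^{1/2-1/p}$, which is at most $\varepsilon$ for large $m$.

Now suppose that $p=2$ and that $E'$ does not have type $2$. Gaussian averages dominate a fixed
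multiple of Rademacher averages, and so there are $l\in\N$ and $w\in(E')^l$ with
$(\sum\|w_k\|^2)^{1/2}<\varepsilon\gamma(w)$. Choose $x\in E^l$ with $\gamma'(x)=1$ and
$\sum\langle x_k,w_k\rangle=\gamma(w)$. Then $(\sum\|x_k\|^2)^{1/2}\geq1/\varepsilon$, and so the
operator from $\ell^{\,2}_l$ to $E$ that takes $e_k$ to $x_k$ has $2$-summing norm at least
$1/\varepsilon$. After scaling, we have $U\in\B(\ell^{\,2}_l,E)$ with
$$
\pi_2(U)=1\,,\qquad\gamma'(Ue_1,\dots,Ue_l)\leq\varepsilon\,.
$$

Regard vectors in $\ell^{\,2}_l$ as columns. By definition, $\pi_2(U)^2$ is the supremum of
$\sum\|Uh_j\|^2$ over the finite families $(h_j)$ with $\sum h_jh_j^*\leq I$. This supremum is
attained. Indeed, the pairs $(\sum h_jh_j^*,\sum\|Uh_j\|^2)$ with $\sum\|h_j\|^2\leq l$ form the
convex hull of the compact set $\{(hh^*,\|Uh\|^2):\|h\|^2\leq l\}$ in a finite-dimensional space, and
this hull is compact. Let $h_1,\dots,h_m$ attain the supremum, and set $y_j=Uh_j$. Then
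$\sum\|y_j\|^2=1$. The matrix whose rows are the transposes of the $h_j$ is a contraction, and so
$\gamma'(y)\leq\varepsilon$ by (\ref{ideal}).

By Pietsch's domination theorem \cite[2.12]{DJT}, there is a positive matrix $a$ with
$\operatorname{tr}a\leq1$ and $\|Uh\|^2\leq h^*ah$ for all $h$. Since
$$
1=\sum_{j=1}^m\|y_j\|^2\leq\sum_{j=1}^mh_j^*ah_j\leq\operatorname{tr}a\leq1\,,
$$
we have $h_j^*ah_j=\|y_j\|^2$ for each $j\in\N_m$. Hence
$$
\E\Big\|U\Big(\sum_{j=1}^mr_jb_jh_j\Big)\Big\|^2\leq\sum_{j=1}^m|b_j|^2h_j^*ah_j
=\sum_{j=1}^m|b_j|^2\|y_j\|^2\,,
$$
which is (\ref{upper}).
\end{proof}

\begin{proposition}\label{gadget}
Suppose that {\rm(H)} holds, and take $\varepsilon>0$. Then, for each sufficiently small $\eta>0$ and
each $n\geq1/\eta$, there are a space $K$, isometric to $\ell^{\,p}_d(E)$ for some $d\in\N$, and
operators $W\in\B(\ell^{\,p}_n,K)$ and $R\in\B(K,\ell^{\,p}_n)$ such that:

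{\rm(i)} $\|W\|\leq1$ and $RW=I$;

{\rm(ii)} $\|P_FR\|\leq2$ whenever $F\subset\N_n$ and $|F|\leq\eta n$;

{\rm(iii)} $\gamma'(We_1,\dots,We_n)\leq\varepsilon n^{1/p}$.
\end{proposition}

\begin{proof}
Let $y_1,\dots,y_m$ be as in Lemma \ref{family}, and suppose that $\eta\leq m^{-q}$, so that
$n\geq m$. Choose $\lambda_j\in E'$ with $\langle y_j,\lambda_j\rangle=\|\lambda_j\|^q=\|y_j\|^p$.
Let $\Omega$ be the set of pairs $(\omega,r)$, where $\omega:\N_m\to\N_n$ is an injection and
$r\in\{\pm1\}^m$, and give $\Omega$ the uniform probability. Set $K=L^p(\Omega,E)$. We define $W$,
and the dual $R':\ell^{\,q}_n\to L^q(\Omega,E')$ of $R$, by
$$
(W\zeta)(\omega,r)=n^{1/p}\sum_{j=1}^mr_j\zeta_{\omega(j)}y_j\,,\qquad
(R'b)(\omega,r)=n^{1/q}\sum_{j=1}^mr_jb_{\omega(j)}\lambda_j\,.
$$

(i) Each $\omega(j)$ is uniformly distributed on $\N_n$. Thus (\ref{upper}) gives
$$
\|W\zeta\|^p\leq n\sum_{j=1}^m\|y_j\|^p\,\E|\zeta_{\omega(j)}|^p=\|\zeta\|^p\,.
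$$
On averaging first over $r$, we also see that
$\langle W\zeta,R'b\rangle=n\sum_j\|y_j\|^p\,\E(\zeta_{\omega(j)}b_{\omega(j)})=\langle\zeta,b\rangle$.

(ii) Let $b$ be supported on $F$, and let $\nu(\omega)$ be the number of $j$ with $\omega(j)\in F$.
By H\"older's inequality,
$$
\|R'b\|^q\leq n\sum_{j=1}^m\|y_j\|^p\,\E\big(\nu^{\,q-1}|b_{\omega(j)}|^q\big)\,.
$$
Given that $\omega(j)=i$, where $i\in F$, the probability that $\nu>1$ is at most $m\eta$. Hence the
conditional expectation of $\nu^{\,q-1}$ is at most $1+m^q\eta\leq2$, and so
$\|R'b\|^q\leq2\|b\|^q$.

(iii) Take $w\in(K')^n$. Then
$$
\sum_{i=1}^n\langle We_i,w_i\rangle
=n^{1/p}\,\E\sum_{j=1}^m\langle y_j,\,r_jw_{\omega(j)}(\omega,r)\rangle\,.
$$
Since $\omega$ is injective, the family $(r_jw_{\omega(j)}(\omega,r))_j$ is obtained from
$w(\omega,r)\in(E')^n$ by a contractive matrix. By (\ref{ideal}), the modulus of the right-hand side
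is at most $\varepsilon n^{1/p}\,\E\,\gamma(w(\omega,r))$. By H\"older's inequality and Fubini's
theorem, this is at most $\varepsilon n^{1/p}\gamma(w)$.
\end{proof}

\subsection{The diagonal of a $G$-map}

Let $V$ be a compact neighbourhood of $e_G$. By regularity, there is a compact, symmetric
neighbourhood $N$ of $e_G$ such that $\Delta\leq2$ on $N$ and such that $O=VN$ satisfies
$\vol(O)\leq2\vol(V)$. We call $(V,N,O)$ a \emph{window}; the set $O$ can be taken inside any given
neighbourhood of $e_G$. A \emph{test function} for the window is a real-valued $u\in C_c(G)$ with
$\operatorname{supp}u\subset N$ and $\|u\|_2=1$.

In the next result it is essential that different coordinates may have different test functions. This
will allow us to use (\ref{conj}) without any assumption about the conjugation action of $G$.

\begin{proposition}\label{diagonal}
Let $K$ be a reflexive Banach space, let $T:L^p(G,K)\to L^p(G,\ell^{\,p}_n)$ be a $G$-map, and take
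$z\in K^n$. For $i\in\N_n$ and $f\in L^p(G)$, let $T_if$ be the $i^{\rm th}$ coordinate of
$T(f\otimes z_i)$. Then
$$
\Big|\sum_{i=1}^n\langle T_iu_i,u_i\rangle\Big|\leq8c_q\,n^{1/q}\,\gamma'(z)\,\|\chi_OT\chi_O\|
$$
whenever $u_1,\dots,u_n$ are test functions for a window $(V,N,O)$.
\end{proposition}

\begin{proof}
For each $x\in G$, we have $\int_Vu_i(t^{-1}x)^2\,{\rm d}t\leq\int_Gu_i^2\Delta^{-1}\leq2$. The maps
$t\mapsto L_t(u_i^2)$ are continuous from $V$ to $C_0(G)$, and so these integrals can be approximated
uniformly in $x$ by Riemann sums. Thus there are a finite Borel partition $(V_l)$ of $V$ and points
$t_l\in V_l$ such that the functions $u_{il}=\vol(V_l)^{1/2}L_{t_l}u_i$ satisfy
\begin{equation}\label{square}
\sum_lu_{il}(x)^2\leq4\quad(x\in G,\ i\in\N_n)\,.
\end{equation}
Each $u_{il}$ is supported in $O$. Set $\tau=\|\chi_OT\chi_O\|$, and define elements of $L^q(G,K')$ by
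$$
\psi_{il}=\chi_OT'(u_{il}\otimes e_i)\,,\qquad w_i=\sum_lu_{il}\psi_{il}\,.
$$
Since $T_i$ is a $G$-map,
\begin{equation}\label{average}
\vol(V)\langle T_iu_i,u_i\rangle=\sum_l\langle T_iu_{il},u_{il}\rangle
=\int_O\langle z_i,w_i(x)\rangle\,{\rm d}x\,.
\end{equation}

For fixed $x$, the family $w(x)=(w_i(x))$ is obtained from $\psi(x)=(\psi_{il}(x))$ by a matrix whose
rows are orthogonal and, by (\ref{square}), have norm at most $2$. Hence
$\gamma(w(x))\leq2\gamma(\psi(x))$ by (\ref{ideal}). Further, with independent Gaussian variables
$g_{il}$,
\begin{align*}
\int_G\gamma(\psi(x))^q\,{\rm d}x
&=\E\Big\|\chi_OT'\Big(\sum_{i,l}g_{il}\,u_{il}\otimes e_i\Big)\Big\|^q\\
&\leq\tau^q\sum_{i=1}^n\int_O\E\Big|\sum_lg_{il}u_{il}(x)\Big|^q{\rm d}x
\leq\tau^q\,n\vol(O)\,(2c_q)^q\,.
\end{align*}
We sum (\ref{average}) over $i$ and apply H\"older's inequality on $O$. This gives
$$
\vol(V)\Big|\sum_{i=1}^n\langle T_iu_i,u_i\rangle\Big|
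\leq2\gamma'(z)\int_O\gamma(\psi(x))\,{\rm d}x\leq4c_q\,n^{1/q}\,\gamma'(z)\,\tau\vol(O)\,,
$$
and $\vol(O)\leq2\vol(V)$.
\end{proof}

We shall apply this with $z_i=We_i$, where $W$ is as in Proposition \ref{gadget}. In that case,
\begin{equation}\label{small}
\Big|\frac1n\sum_{i=1}^n\langle T_iu_i,u_i\rangle\Big|\leq8c_q\,\varepsilon\,\|\chi_OT\chi_O\|\,.
\end{equation}

\section{Subspaces with no invariant complement}

\subsection{The main theorem}

\begin{proposition}\label{block}
Let $G$ be non-amenable, suppose that {\rm(H)} holds, and take $\varepsilon>0$. Then, for some
$d\in\N$, there is a closed, invariant subspace $Y$ of $L^p(G,\ell^{\,p}_{2d}(E))$ such that:

{\rm(i)} there is a projection onto $Y$ of norm at most $8$;

{\rm(ii)} each projection onto $Y$ which is a $G$-map has norm at least $1/(64c_q\varepsilon)$.
\end{proposition}

\begin{proof}
Take $\eta$ small enough for Proposition \ref{gadget}. Let $n$, $s_1,\dots,s_n$, $\Lambda$, $Q_A$,
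and $Q_B$ be as in Section 2 for this $\eta$, and then take $K$, $W$, and $R$ from Proposition
\ref{gadget}. By clause (ii) of that proposition, $\|Q_AR\|\leq2$ and $\|Q_BR\|\leq2$.

Set $X=L^p(G,K)\oplus_pL^p(G,K)$, which is $L^p(G,\ell^{\,p}_{2d}(E))$. Define
$J:L^p(G,\ell^{\,p}_n)\to X$ and $\Pi:X\to L^p(G,\ell^{\,p}_n)$ by
$$
J\xi=(W\xi,\,W\Lambda\xi)\,,\qquad\Pi(f,g)=Q_ARf+\Lambda^{-1}Q_BRg\,.
$$
Then $J$ is a $G$-map, $\|J\|\leq2$, and $\|\Pi\|\leq4$. Since $RW=I$, it follows from
(\ref{partition}) that $\Pi J=I$. Hence the range $Y$ of $J$ is closed and invariant, and $J\Pi$ is a
projection onto $Y$. This gives (i).

Let $P$ be a projection onto $Y$ which is a $G$-map. The restriction of $\Pi$ to $Y$ is $J^{-1}$, and
so $\Pi P$ is a $G$-map with $\Pi PJ=I$. We may therefore write
$$
\Pi P(f,g)=Tf+\Lambda^{-1}Sg\,,
$$
where $S$ and $T$ are $G$-maps of norm at most $4\|P\|$ such that $TW+\Lambda^{-1}SW\Lambda=I$. Apply
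this identity to $f\otimes e_i$, and take the $i^{\rm th}$ coordinate. In the notation of Proposition
\ref{diagonal}, with $z_i=We_i$, we obtain
$$
T_i+\rho_p(s_i)^{-1}S_i\,\rho_p(s_i)=I\quad(i\in\N_n)\,.
$$
Fix a window, and take a test function $u$ whose support is so small that $u^{s_1},\dots,u^{s_n}$ are
also test functions. By (\ref{conj}),
$$
\langle T_iu,u\rangle+\langle S_iu^{s_i},u^{s_i}\rangle=1\quad(i\in\N_n)\,.
$$
We average over $i$ and use (\ref{small}) twice, to see that
$1\leq8c_q\varepsilon(\|T\|+\|S\|)\leq64c_q\varepsilon\|P\|$.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a locally compact group, let $E$ be a non-zero, reflexive Banach space, and take
$p\in(1,\infty)$. Then the following are equivalent:

{\rm(a)} $L^p(G,\ell^{\,p}(E))$ has the invariant complementation property;

{\rm(b)} either $G$ is amenable, or $p=2$ and $E$ is isomorphic to a Hilbert space.
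\end{theorem}

\begin{proof}
(b) $\Rightarrow$ (a) This is Proposition \ref{classical}.

(a) $\Rightarrow$ (b) Suppose that (b) fails. The dual of $X_p(G,E)$ is $X_q(G,E')$, and so, by
Proposition \ref{classical}(iii), we may suppose that (H) holds. For $j\in\N$, let $Y_j\subset X_j$
be the subspace and the module given by Proposition \ref{block} for $\varepsilon=1/j$. The
$\ell^{\,p}$-sum of the modules $X_j$ is $X_p(G,E)$. The $\ell^{\,p}$-sum $Y$ of the spaces $Y_j$ is
invariant, and it is the range of a projection of norm at most $8$.

Assume that a $G$-map $P$ projects onto $Y$. Then its compression to $X_j$ is a $G$-map that projects
onto $Y_j$. Hence $\|P\|\geq j/(64c_q)$ for each $j\in\N$, a contradiction.
\end{proof}

\begin{corollary}
Let $G$ be a locally compact group, and take $p\in(1,\infty)$ with $p\neq2$. Then the following are
equivalent:

{\rm(a)} $G$ is amenable;

{\rm(b)} every strongly continuous, isometric representation of $G$ on an $L^p$-space has the
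invariant complementation property;

{\rm(c)} $L^p(G\times\N)$ has the invariant complementation property.\qed
\end{corollary}

\subsection{The spaces $L^p(G)$}

The multiplicity can be removed when $G$ has a discrete free subgroup.

\begin{lemma}\label{free}
Suppose that $G$ has a discrete subgroup which is free of rank $2$, and that $p<2$. Then there is a
$G$-map $J:L^p(G,\ell^{\,p})\to L^p(G)$ that has a bounded, linear left inverse.
\end{lemma}

\begin{proof}
Since $q>p$, there are integers $n_k\geq2$ with $(\sum_{k=1}^\infty n_k^{1-q/p})^{1/q}<1/2$. Take a
discrete subgroup $\Gamma$ of $G$ which is free on generators $s_{ki}$, where $k\in\N$ and
$i\in\N_{n_k}$. For a finitely supported sequence $\xi=(\xi_k)$ in $L^p(G)$, set
$$
J\xi=\sum_kn_k^{-1/p}\sum_{i=1}^{n_k}\rho_p(s_{ki})\xi_k\,.
$$
Clearly $J$ commutes with left translations.

First suppose that $G=\Gamma$, and write $|t|$ for the length of a reduced word. Split the sum
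$(J\xi)(t)=\sum_{k,i}n_k^{-1/p}\xi_k(ts_{ki})$ as $(J_0\xi)(t)+(J_1\xi)(t)$, where $J_0$ contains the
terms with $|ts_{ki}|<|t|$. A non-trivial reduced word determines its last letter and the word that
precedes this letter. Hence $J_0$ takes the standard basis of $\ell^{\,p}(\Gamma\times\N)$ to
disjointly supported vectors. The $p^{\rm th}$ power of the norm of each of these vectors is $1$ or
$1-1/n_k$, and so $J_0$ is a contraction with a left inverse of norm at most $2$. For the same
reason, each coordinate of $\xi$ occurs in at most one of the sums $(J_1\xi)(t)$. Thus H\"older's
inequality gives $\|J_1\|\leq(\sum_kn_k^{1-q/p})^{1/q}<1/2$. It follows that $J$ is bounded and left
invertible.

In general, $\Gamma$ lies in an open, $\sigma$-compact subgroup of $G$, and its right action on this
subgroup has a Borel fundamental domain. Let $D$ be a union of left translates of this domain, one in
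each left coset of the subgroup. The map $f\mapsto(\rho_p(t)f|_D:t\in\Gamma)$ identifies $L^p(G)$
isometrically with $L^p(D,\ell^{\,p}(\Gamma))$, and $\rho_p(s)$, for $s\in\Gamma$, with right
translation on $\ell^{\,p}(\Gamma)$. We apply the first case pointwise on $D$.
\end{proof}

\begin{theorem}\label{scalar}
Suppose that a locally compact group $G$ has a discrete subgroup which is free of rank $2$, and take
$p\in(1,\infty)$ with $p\neq2$. Then $L^p(G)$ has a complemented, left-translation-invariant subspace
with no invariant complement.
\end{theorem}

\begin{proof}
By duality, we may suppose that $p<2$. Let $J$ be as in Lemma \ref{free}, with left inverse $\Pi$.
The group $G$ is not amenable, and so Theorem \ref{main} gives a projection $P_0$ on
$L^p(G,\ell^{\,p})$ whose range $Y$ is invariant and has no invariant complement. Then $JP_0\Pi$
projects onto the invariant subspace $J(Y)$. If a $G$-map $P$ projected onto $J(Y)$, then $\Pi PJ$
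would be a $G$-map projecting onto $Y$.
\end{proof}

A non-amenable group has such a subgroup if it is almost connected, by a theorem of Rickert \cite{Ri},
or if it is a linear group with the discrete topology, by the Tits alternative \cite{Ti}. Thus we have
the following.

\begin{corollary}
Let $G$ be an almost connected, locally compact group or a discrete linear group, and take
$p\in(1,\infty)$ with $p\neq2$. Then $L^p(G)$ has the invariant complementation property if and only
if $G$ is amenable.\qed
\end{corollary}

\section{Extensions of the regular modules}

\subsection{Cocycles}

An \emph{admissible extension} of a Banach $G$-module $X$ by itself is an exact sequence
$0\to X\to Z\to X\to0$ of Banach $G$-modules and $G$-maps which splits as a sequence of Banach spaces.
We say that it \emph{splits} if the image of $X$ has an invariant complement in $Z$.

Let $X_1$ and $X_2$ be Banach $G$-modules. A \emph{cocycle} is a bounded, strongly continuous map
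$D:G\to\B(X_1,X_2)$ such that $D(st)=D(s)+s\cdot D(t)$ for $s,t\in G$. An operator $S$
\emph{implements} $D$ if $D(t)=S-t\cdot S$ for each $t\in G$. When $X_1=X_2=X$, the representation
$$
t\mapsto\begin{pmatrix}L_t&D(t)L_t\\0&L_t\end{pmatrix}
$$
on $X\oplus X$ gives an admissible extension. The complements of $X\oplus\{0\}$ are the graphs
$\{(Sx,x):x\in X\}$ with $S\in\B(X)$, and such a graph is invariant exactly when $S$ implements $D$.

\subsection{Vectors in a Euclidean space}

\begin{lemma}\label{frame}
For each $q\geq2$, there is a constant $C$ with the following property. Take $\varepsilon>0$. Then,
for each sufficiently small $\eta>0$ and each $n\geq1/\eta$, there are $k\leq2\varepsilon^2n^{2/q}$
and real unit vectors $v_1,\dots,v_n\in\ell^{\,2}_k$ such that the operator
$\Phi:\ell^{\,p}_n\to\ell^{\,2}_k$ with $\Phi e_i=v_i$ satisfies $\|\Phi P_F\|\leq C$ whenever
$|F|\leq\eta n$.
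\end{lemma}

\begin{proof}
Set $k=\lceil\varepsilon^2n^{2/q}\rceil$, which is at most $2\varepsilon^2n^{2/q}$ when $\eta$ is
small. Let the $v_i$ have independent entries $\pm k^{-1/2}$. By \cite[Theorem 4.4.5]{Ve}, there is an
absolute constant $C_0$ such that an $l\times k$ matrix of random signs has norm at most
$C_0(\sqrt k+\sqrt l+t)$ with probability at least $1-2{\rm e}^{-t^2}$. There are at most
$({\rm e}n/l)^l$ subsets of $\N_n$ of size $l$. Take $t^2=3l\log({\rm e}n/l)$, so that the total
probability of failure is at most $\sum_{l\geq1}2{\rm e}^{-2l}<1$. We obtain vectors such that
$$
\sum_{i\in F}|\langle h,v_i\rangle|^2\leq C_1\Big(1+\frac lk\log\frac{{\rm e}n}l\Big)
\quad(\|h\|\leq1,\ |F|=l,\ l\in\N_n)\,,
$$
where $C_1$ is absolute. If $q=2$, this gives the result as soon as
$\eta\log({\rm e}/\eta)\leq\varepsilon^2$.

Suppose that $q>2$, and let $(b_l)$ be the decreasing rearrangement of $(|\langle h,v_i\rangle|)$.
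Then $b_l^2\leq C_1(l^{-1}+k^{-1}\log({\rm e}n/l))$. Since $nk^{-q/2}\leq\varepsilon^{-q}$,
$$
\sum_{l\leq\eta n}b_l^{\,q}\leq(2C_1)^{q/2}\Big(\sum_{l=1}^\infty l^{-q/2}
+\varepsilon^{-q}\int_0^\eta\big(\log({\rm e}/x)\big)^{q/2}\,{\rm d}x\Big)\,.
$$
For small $\eta$, the last term in the bracket is at most $1$. The result follows by duality.
\end{proof}

\subsection{Non-split extensions}

\begin{theorem}\label{ext}
Let $G$ be a locally compact group, let $E$ be a non-zero, reflexive Banach space, and suppose that
$(p,E)$ is not Hilbertian. Then $G$ is amenable if and only if every admissible extension of
$L^p(G,\ell^{\,p}(E))$ by itself splits.
\end{theorem}

\begin{proof}
The middle term of such an extension is reflexive, and so Proposition \ref{classical}(i) applies when
$G$ is amenable. Suppose that $G$ is not amenable. An extension of reflexive modules splits if and
only if its dual does, and so we may suppose that (H) holds; in particular, $q\geq2$.

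Take $\varepsilon>0$, and take $\eta$ small enough for both Proposition \ref{gadget} and Lemma
\ref{frame}. We use the objects of Section 2 for this $\eta$, and then those of the two results just
named, with $z_i=We_i$. Consider the $G$-map $M=\Phi\Lambda R$ from $L^p(G,K)$ to
$L^p(G,\ell^{\,2}_k)$. By (\ref{partition}), $M=M_A+M_B$, where
$$
M_A=\Phi\Lambda Q_AR\,,\qquad M_B=\Phi Q_B\Lambda R\,.
$$
Define a cocycle by $D(t)=M_B-t\cdot M_B=\Phi\Lambda(t\cdot Q_A-Q_A)R$.

We first bound $D$. Set $U_1=\Phi\Lambda(I-Q_A)=\Phi Q_B\Lambda$ and $U_2=Q_AR$, so that
$\|U_1\|\leq C$ and $\|U_2\|\leq2$. The multiplication operators $Q_A$ and $t\cdot Q_A$ commute, and
so $D(t)=U_1(t\cdot U_2)-(t\cdot U_1)U_2$. Hence
\begin{equation}\label{bounded}
\|D(t)\|\leq4C\quad(t\in G)\,.
\end{equation}

Now let $S$ be any operator that implements $D$. We claim that
\begin{equation}\label{large}
1\leq3\varepsilon(C+\|S\|)+8c_q\varepsilon(2+\|S\|)\,.
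\end{equation}
The operators $M_B-S$ and $M_A+S$ are $G$-maps, and their sum is $M$. Since the $s_i$ are distinct,
there is a window $(V,N,O)$ such that the sets $Os_i^{-1}$ are pairwise disjoint. By approximating the
normalized characteristic function of a small neighbourhood of $e_G$, choose a test function $u$ such
that $\|u\|_p\|u\|_q\leq2$ and such that each $u_i=u^{s_i^{-1}}$ is a test function. For an operator
$A$ from $L^p(G,K)$ to $L^p(G,\ell^{\,2}_k)$, set
$$
\beta_i(A)=\langle AW\Lambda^{-1}(u\otimes e_i),\,u\otimes v_i\rangle\quad(i\in\N_n)\,.
$$
Since $MW\Lambda^{-1}=\Phi$, we have
\begin{equation}\label{one}
\beta_i(M_B-S)+\beta_i(M_A+S)=1\quad(i\in\N_n)\,.
\end{equation}

To estimate the first term, define $\Theta:\ell^{\,p}_n\to\ell^{\,2}_k$ by
$$
\Theta\zeta=\int_Gu\,\cdot\,(M_B-S)W\Lambda^{-1}(u\otimes\zeta)\,.
$$
We have $M_BW\Lambda^{-1}=\Phi Q_B$, and so $\|\Theta\|\leq2(C+\|S\|)$. Let $g=(g_1,\dots,g_k)$. Then
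$$
c_q^{\,q}\sum_{i=1}^n\|\Theta e_i\|^q=\E\|\Theta'g\|^q\leq\|\Theta\|^q\,\E\|g\|^q
\leq\|\Theta\|^qk^{q/2}c_q^{\,q}\,.
$$
Since $\beta_i(M_B-S)=\langle\Theta e_i,v_i\rangle$, it follows that
\begin{equation}\label{first}
\frac1n\sum_{i=1}^n|\beta_i(M_B-S)|\leq n^{-1/q}k^{1/2}\|\Theta\|\leq3\varepsilon(C+\|S\|)\,.
\end{equation}

To estimate the second term, define $\Psi:\ell^{\,2}_k\to\ell^{\,p}_n$ by
$\Psi h=(\langle h,v_i\rangle)$, and consider the $G$-map $T=\Lambda^{-1}\Psi(M_A+S)$. By
(\ref{conj}),
$$
\beta_i(M_A+S)=\langle\rho_p(s_i)T_i\,\rho_p(s_i)^{-1}u,\,u\rangle=\langle T_iu_i,u_i\rangle\,.
$$
The $i^{\rm th}$ coordinate of $\chi_O\Lambda^{-1}\Psi f$ depends only on the restriction of $f$ to
$Os_i^{-1}$. These sets are disjoint, and so $\|\chi_O\Lambda^{-1}\Psi\|\leq1$. Similarly, if $\xi$ is
supported in $O$, then the coordinates of $\Lambda\xi$ have disjoint supports, and so
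$\|\Phi\Lambda\xi\|=\|\xi\|$. Hence $\|M_A\chi_O\|\leq\|Q_AR\|\leq2$, and
$\|\chi_OT\chi_O\|\leq2+\|S\|$. The claim (\ref{large}) now follows from (\ref{small}), (\ref{one}),
and (\ref{first}).

Finally, set $X=X_p(G,E)$. The space $K$ is $1$-complemented in $\ell^{\,p}(E)$. By Khintchine's
inequality, $\ell^{\,2}_k$ is isomorphic to a complemented subspace of $\ell^{\,p}$, and hence of
$\ell^{\,p}(E)$, with constants depending only on $p$. We compose $D$ with the corresponding
projection and embedding, and let $\varepsilon\to0$. By (\ref{bounded}) and (\ref{large}), we obtain
uniformly bounded cocycles $D_j:G\to\B(X)$ such that each operator implementing $D_j$ has norm at
least $j$. Their direct sum is a cocycle for the module $\ell^{\,p}(X)$, which is isometrically
isomorphic to $X$. No operator implements this sum, since its $j^{\rm th}$ diagonal block would
implement $D_j$. The associated extension does not split.
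\end{proof}

\subsection{The Hilbert-space case}

The exception in Theorem \ref{main} is forced by orthogonal complements. The exception in Theorem
\ref{ext} is also necessary, for a different reason.

\begin{example}\label{example}
Let $A$ be the additive group of real $2\times2$ matrices, let $\Gamma=SL(2,\Z)$ act on $A$ by left
multiplication, and set $G=A\rtimes\Gamma$. Then $G$ is not amenable. We claim that every admissible
extension of $X=L^2(G,\ell^{\,2})$ by itself splits.

Each such extension is given by a cocycle $D:G\to\B(X)$. The average of $D|_A$ with respect to an
invariant mean implements $D|_A$, and so we may suppose that $D|_A=0$. For $a\in A$ and $t\in G$, we
then have $a\cdot D(t)=D(at)=D(t(t^{-1}at))=D(t)$. Thus each $D(t)$ commutes with the spectral measure
of the representation of $A$ on $X$.

This representation is a multiple of the regular representation of $A$, and so its spectral measure is
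carried by the invertible matrices in $\widehat A\cong A$. The group $\Gamma$ acts freely and properly
on these matrices. Let $P$ be the spectral projection of a Borel fundamental domain. Then the
projections $s\cdot P$, for $s\in\Gamma$, are orthogonal, have sum $I$, and commute with each $D(t)$.
Hence
$$
S=\sum_{s\in\Gamma}D(s)\,(s\cdot P)
$$
is a bounded operator. It commutes with the action of $A$, and, for $t\in\Gamma$,
$$
t\cdot S=\sum_{s\in\Gamma}\big(D(ts)-D(t)\big)\,(ts\cdot P)=S-D(t)\,.
$$
Thus $S$ implements $D$, giving the claim.\qed
\end{example}

\noindent{\bf Questions.} We do not know whether Theorem \ref{scalar} holds for every non-amenable
group; it would suffice to prove the conclusion of Lemma \ref{free} for such groups. Nor do our results
settle Dixmier's problem on Hilbert spaces for non-discrete groups. The group in Example \ref{example}
is not a counter-example to that problem, because it has $SL(2,\Z)$ as a quotient. However, it shows
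that a general solution cannot rely only on extensions of multiples of the regular representation.

\end{document}
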